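\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ex}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Random averaging on very sparse subsets of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a group of polynomial growth of degree $d$, retain each element $g$ independently with probability $|g|^{-\alpha}$. LaVictoire, Parrish and Rosenblatt proved an $L^1$ pointwise ergodic theorem along this random set for $\alpha<d/2$. We prove it for $\alpha<d-b/3$, where $b$ is the rank of the abelianization of a nilpotent subgroup of finite index. Thus the number of points needed is governed by the abelianization, and not by the growth of the group: in every nilpotent group with two generators, $N^{2/3+\epsilon}$ random points in the ball of radius $N$ suffice. For infinite direct sums of a finite perfect group, we obtain the theorem at every polynomial rate of sparsity.
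\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Random sequences at the $L^1$ endpoint}
Call a set of positive integers \emph{$L^p$-good} if the ergodic averages along it converge almost everywhere for every $L^p$ function on every dynamical system. For $p>1$, Bourgain \cite{B1,B2} showed that the squares are good. So, with probability 1, is the set containing each $n$ independently with probability $n^{-\alpha}$, for any $0<\alpha<1$.

Much less is known for $p=1$. The block sequences of Bellow and Losert \cite{BL} are $L^1$-good, but Buczolich and Mauldin \cite{BM} proved that the squares are not. Urban and Zienkiewicz \cite{UZ} treated $\lfloor n^c\rfloor$ for $c$ near 1, and LaVictoire \cite{La} treated the random set for $\alpha<1/2$; see Krause and Sun \cite{KS} for quantitative versions. Recently Burstein, Catani and Krause \cite{BCK} reached $\alpha=1/2$, and suggested that their method may extend to $\alpha<2/3$.

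The difficulty is a single logarithm. Christ \cite{Ch} proved a weak $(1,1)$ maximal inequality for measures on $r_j$ points, with $r_j$ growing geometrically, which differ from standard averages by convolution operators of norm $O(r_j^{-1/2})$. A random set of integers misses this bound by a factor $(\log r_j)^{1/2}$. That costs nothing in $L^p$, but it cannot be absorbed in $L^1$.

\subsection{Random sets in discrete groups}
Let $G$ be an infinite group with a finite symmetric generating set $\A$ containing $e$. Write $|g|$ for word length, so that $\A^N$ is the ball of radius $N$. We assume that $G$ has polynomial growth of degree $d$, meaning $\#\A^N\approx N^d$. By Gromov's theorem \cite{Gr}, $G$ has a nilpotent subgroup of finite index.

\begin{definition}
The \emph{abelian rank} $b$ of $G$ is the rank of the abelianization of a nilpotent subgroup of finite index; it does not depend on the subgroup. For $0<\alpha<d$, the \emph{random set of exponent $\alpha$} is the set $S\subset G$ containing each $g\ne e$ independently with probability $|g|^{-\alpha}$.
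\end{definition}

Given a measure-preserving action $\{T_g\}$ of $G$ on a probability space $X$, put
\[
A_Nf(x)=\frac1{\#(S\cap\A^N)}\sum_{g\in S\cap\A^N}f(T_gx).
\]
We will use the following theorem of LaVictoire, Parrish and Rosenblatt.

\begin{thm}[{\cite[Section 5.2]{LPR}}]\label{L2}
Let $0<\alpha<d$. With probability 1, $N^{\alpha-d}\#(S\cap\A^N)$ tends to a positive finite limit, and $A_Nf$ converges a.e.\ and in $L^2$ for every action and every $f\in L^2(X)$.
\end{thm}

The same paper proves convergence for $f\in L^1(X)$ when $\alpha<d/2$, that is, when $S$ occupies more than the square root of each ball. Its authors point out that this is the limit of their method, which needs the difference set of $S$ to cover the ball evenly.

\subsection{Results}
Our main result is that the size of the ball is irrelevant. Only its image in the abelianization matters.

\begin{thm}\label{main}
Let $G$ have polynomial growth of degree $d$ and abelian rank $b$, and let
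\[
0<\alpha<d-\frac b3 .
\]
Then, with probability 1, $A_Nf$ converges a.e.\ and in $L^1$ for every measure-preserving action of $G$ and every $f\in L^1(X)$.
\end{thm}

For the Heisenberg group the range $\alpha<2$ of \cite{LPR} becomes $\alpha<10/3$. For the $n\times n$ unitriangular integer matrices we have $d=(n^3-n)/6$ but $b=n-1$, so the theorem applies to sets that occupy an arbitrarily small power of the ball as $n$ grows. For $G=\Z$ it reduces to the range anticipated in \cite{BCK}.

\begin{cor}
Let $G$ be an infinite nilpotent group with two generators, of any step, and let $2/3<\beta<d$. The random set with $\#(S\cap\A^N)\approx N^\beta$ almost surely satisfies the $L^1$ pointwise ergodic theorem.
\end{cor}

We do not reach the whole range $\alpha<d$ in any group of polynomial growth. In Section \ref{last} we show that widening our range for even one nilpotent group would widen it for $\Z^b$. In the following groups, which have no abelian quotients, we do obtain the whole range.

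\begin{thm}\label{perfect}
Let $H$ be a nontrivial finite perfect group, $G=\bigoplus_{n\ge1}H$, and let $G_n=H^n$ be the sum of the first $n$ factors. Fix any $0<\alpha<1$. Let $S$ contain each $g$ independently with probability $(\#G_n)^{-\alpha}$, where $n\ge0$ is least with $g\in G_n$. With probability 1, the averages of $f$ over $S\cap G_n$ converge a.e.\ for every measure-preserving action and every $f\in L^1(X)$.
\end{thm}

Section \ref{reduction} reduces Theorem \ref{main} to an $\ell^2$ inequality with no logarithm, but with an additional $\ell^1$ term. The splitting by heights used there comes from \cite{La,Ch}. A reduction to an $\ell^2$ estimate on sparse sets appears in \cite{BCK}.

Section \ref{abelian} proves the inequality on $\Z^b$, with matrix coefficients. The idea of replacing a sparse function by a small random sample is that of \cite{BCK}, and Lemma \ref{points}(i) is a crude form of an estimate of Rudelson and Vershynin \cite{RV}.

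Section \ref{nilpotent} contains the main new step, an induction down the central series. At most central frequencies, commutators produce enough cancellation to remove the logarithm altogether. At the others, the operator is a compression of a random operator on the quotient by the last layer, with slightly larger matrix coefficients. For finite groups whose nontrivial irreducible representations are large, the absence of the logarithm was discovered by Brailovskaya and van Handel \cite{BvH}. Our moment computation is a genus expansion in the manner of \cite{HZ}, and working down from the center follows the nilpotent circle method of Ionescu, Magyar, Mirek and Szarek \cite{IMMS}.

\section{Reduction to a Restricted Inequality}\label{reduction}

We write $e(t)=e^{2\pi it}$ and $\tau_sf(x)=f(s^{-1}x)$. Put $\beta=d-\alpha$, so that our hypothesis is $\beta>b/3$. Constants may depend on the group and on $\beta$.

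\subsection{Coordinates}
\begin{definition}
A \emph{standard group of step $k$} is a set $\Gamma=\Z^{n_1}\times\dots\times\Z^{n_k}$, whose factors we call \emph{layers}, with the Baker--Campbell--Hausdorff product $xy=x+y+\frac12[x,y]+\cdots$ of a Lie bracket on $\R^{n_1}\times\dots\times\R^{n_k}$. We require that the $l$th term of the lower central series be the span of the layers $l,\dots,k$, and that the coordinates of $xy$ be polynomials with integer coefficients.
\end{definition}

Give weight $l$ to the coordinates in layer $l$. Every monomial in layer $l$ of $xy$ has weight at most $l$. For $R\ge1$, let $B_R$ be the set of $x\in\Gamma$ whose coordinates of weight $l$ have size at most $R^l$, for each $l$. Then
\[
B_R^{-1}=B_R,\qquad B_RB_R\subset B_{C_0R},\qquad \#B_R\approx R^d,\qquad d=\sum_l ln_l,\qquad b=n_1 .
\]

Our group $G$ contains a standard group $\Gamma$ with finite index. Indeed, a torsion-free nilpotent subgroup of finite index is a lattice in a simply connected nilpotent Lie group, and its logarithm contains an additive lattice of full rank in the rational Lie algebra \cite[Chapter 5]{CG}. Take a rational basis adapted to the lower central series, multiply it by a sufficiently divisible integer, and let $\Gamma$ be its $\Z$-span. For $x\in\Gamma\setminus\{e\}$, the word length $|x|$ is comparable to the least $R$ with $x\in B_R$ \cite{Gu}. The numbers $d$ and $b$ above are those of $G$.

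\subsection{Random sums}
Fix an integer $R$ and put $r=\lceil R^\beta\rceil$.

\begin{definition}
A \emph{random sum of rank $m$} on $\Gamma$ is an operator
\[
Y=\sum_{i=1}^r\epsilon_i\,\tau_{s_i}\otimes M_i\qquad\text{on }\ell^2(\Gamma;\C^m).
\]
The pairs $(s_i,M_i)$ are independent and identically distributed, $s_i$ is uniform on $B_R$, and $M_i$ is an $m\times m$ matrix of norm at most 1, which may depend on $s_i$. The $\epsilon_i$ are uniform on the unit circle, independent of each other and of these pairs.
\end{definition}

With $\|f\|_1=\sum_x|f(x)|$, define the \emph{excess} of an operator $Y$ over $K>0$ by
\[
\Ex_K(Y)=\sup\big\{(\|Yf\|_2^2-K\|f\|_2^2)_+:\ \operatorname{supp}f\subset B_R,\ \|f\|_1\le1\big\}.
\]
Thus $\|Yf\|_2^2\le K\|f\|_2^2+\Ex_K(Y)\|f\|_1^2$ for $f$ supported in $B_R$. The excess is a convex function of $Y$, and it is at most $r^2$ for a sum of $r$ contractions.

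\begin{prop}\label{key}
Let $\Gamma$ be a standard group and let $\beta>b/3$, with no upper restriction on $\beta$. There are $0<\eta<1$ and $K<\infty$ such that, for all large $R$, every random sum of rank $m\le R^\eta$ satisfies
\[
\E\,\Ex_{Kr}(Y)\le Kr^2R^{-d-\eta}.
\]
\end{prop}

Only $m=1$ is needed for Theorem \ref{main}; the matrices are there for the induction. In proving the proposition we will use the matrix Hoeffding inequality \cite[Theorem 1.5]{Tr}: for fixed $D_1\times D_2$ matrices $W_i$ of norm at most $w$,
\begin{equation}\label{hoeff}
\P\Big(\Big\|\sum_{i=1}^r\epsilon_iW_i\Big\|>t\Big)\le(D_1+D_2)\,e^{-t^2/(2rw^2)}.
\end{equation}
This is stated there for random signs, and follows for our $\epsilon_i$ by symmetry. For scalars $c_i$ we also use $\P(|\sum\epsilon_ic_i|>t\|c\|_2)\le2e^{-t^2/2}$.

\subsection{Proof of Theorem \ref{main}}\label{weak}
We assume Proposition \ref{key}, and prove that almost surely there is a $C$ with
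\begin{equation}\label{max}
\#\Big\{\sup_NN^{-\beta}\sum_{g\in S\cap\A^N}\tau_g|f|>\lambda\Big\}\le\frac C\lambda\|f\|_1\qquad(f\in\ell^1(G),\ \lambda>0).
\end{equation}
Since $S^{-1}$ has the same law as $S$, Calder\'on's transference principle (see \cite[Section 5.2]{LPR}) then gives a weak $(1,1)$ inequality for $\sup_N|A_Nf|$ in every action. Theorem \ref{L2} supplies convergence on a dense class, and Theorem \ref{main} follows.

\emph{Passing to independent samples.} Write $G$ as a finite union of cosets $\Gamma\gamma$, and let $S_{\gamma,j}=\{x\in B_{2^j}\setminus B_{2^{j-1}}:x\gamma\in S\}$. By positivity and summation of a geometric series, it suffices to bound $\sup_j2^{-j\beta}\sum_{x\in S_{\gamma,j}}\tau_x|f|$ on $\Gamma$, for each $\gamma$. Any finite set of $j$ may be discarded.

For large $j$, points belong to $S_{\gamma,j}$ independently with probability at most $p_j=C2^{-j\alpha}\le1/2$. Take a Poisson number, of mean $2p_j\#B_{2^j}$, of independent uniform points in $B_{2^j}$. They cover each point independently with probability $1-e^{-2p_j}\ge p_j$. Their number is eventually at most a fixed multiple of $r_j=\lceil2^{j\beta}\rceil$, by the Borel--Cantelli Lemma. After enlarging the probability space, $S_{\gamma,j}$ is therefore eventually covered by a bounded number of samples of $r_j$ independent uniform points. So it suffices to treat
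\[
\mu_j=\frac1{r_j}\sum_{i=1}^{r_j}\tau_{s_{j,i}},\qquad s_{j,i}\text{ independent and uniform on }B_{2^j}.
\]

\emph{Symmetrization.} Put $\nu_j=\mu_j-\E\mu_j$, $R=2^j$ and $r=r_j$. Since the excess is convex, the usual symmetrization gives $\E\Ex_{K'}(r\nu_j)\le\E\Ex_{K'}(2\sum\sigma_i\tau_{s_{j,i}})$ for any $K'$, where the $\sigma_i$ are random signs. Take $\sigma_i=\operatorname{sgn}\operatorname{Re}\epsilon_i$, so that $2\sigma_i=\pi\,\E(\epsilon_i\mid\sigma_i)$. Jensen's inequality gives
\[
\E\Ex_{\pi^2Kr}(r\nu_j)\le\pi^2\,\E\Ex_{Kr}\Big(\sum\epsilon_i\tau_{s_{j,i}}\Big)\le\pi^2Kr^2R^{-d-\eta}.
\]
By Markov's inequality and Borel--Cantelli, almost surely, for all large $j$,
\begin{equation}\label{nash}
\|\nu_jf\|_2^2\le\frac C{r_j}\|f\|_2^2+2^{-j(d+\eta/2)}\|f\|_1^2
\end{equation}
for $f$ supported in $B_{2^j}$. Since $\nu_j$ commutes with right translations, the same holds on each $B_{2^j}y$.

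\emph{The weak inequality.} Let $f\ge0$, and let $\mathcal Mf(x)$ be the supremum of the averages of $f$ over the sets $B_Rx$. By the Vitali covering lemma, $\Omega=\{\mathcal Mf>1\}$ has at most $C\|f\|_1$ elements. Put $f_j=f\one_{\{f\le r_j\}}$. The supports of the functions $\mu_j(f-f_j)$ have total size at most
\[
\sum_jr_j\,\#\{f>r_j\}\le C\|f\|_1 .
\]
Off these supports and off $\Omega$, we have $\mu_jf\le1+|\nu_jf_j|$.

Fix $j$ and $R=2^j$. Using a maximal separated set of centers, partition $\Gamma$ into pieces $P\subset B_Ry_P$ such that the sets $B_{C_0R}y_P$ have bounded overlap. The function $\nu_j(f_j\one_P)$ is supported in $B_{C_0R}y_P$. If that set is not contained in $\Omega$, then $\|f\one_P\|_1\le CR^d$. Applying (\ref{nash}) to these pieces only, we get
\[
\sum_{x\notin\Omega}|\nu_jf_j(x)|^2\le\frac C{r_j}\|f_j\|_2^2+C2^{-j\eta/2}\|f\|_1 .
\]
The sum over $j$ is at most $C\|f\|_1$, because $\sum_{j:\,r_j\ge f(x)}f(x)^2/r_j\le Cf(x)$. By Chebyshev's inequality, $\#\{\sup_j\mu_jf>2\}\le C\|f\|_1$. This proves (\ref{max}). \qed

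\section{Random Sums on $\Z^b$}\label{abelian}

Here we prove Proposition \ref{key} in step 1. Put $N=R^b$ and $\delta=\beta/b>1/3$, so that $r=\lceil N^\delta\rceil$. In this section, ``with high probability'' means with probability $1-O(R^{-b-1})$.

\subsection{The positions of the points}
\begin{lem}\label{points}
With high probability the following hold, with $L=C\log^3R$.
\begin{itemize}
\item[(i)] For all real functions $u,g$ with $u$ supported in $B_R$, and either choice of sign,
\[
\sum_{i=1}^r\langle\tau_{\pm s_i}u,g\rangle^2\le L\Big(\|u\|_2^2+\frac rN\|u\|_1^2\Big)\|g\|_2^2 .
\]
\item[(ii)] For every $h\in\Z^b$, at most $L(1+r^2/N)$ pairs $i\ne j$ have $s_i-s_j=h$.
\end{itemize}
\end{lem}
\begin{proof}
We use the following form of Chernoff's inequality: a sum $V$ of independent variables in $[0,\kappa]$ satisfies $\P(V\ge2\E V+\kappa t)\le e^{-t}$.

(i) By reflection we may take the plus sign. We may assume that $g$ is supported in $B_{2R}$ and that $\|u\|_2=\|g\|_2=1$. Put $\phi(s)=\langle\tau_su,g\rangle$ for $s\in B_R$. Then $|\phi|\le1$ and $\sum_s\phi(s)^2\le\|u\|_1^2$. Fourier expansion modulo $5R$ writes $\phi(s)=\sum_\xi c_\xi e(\xi\cdot s/5R)$ with $\sum|c_\xi|\le1$. So $\phi$ lies in the convex hull of the $O(N)$ functions $\pm2\operatorname{Re}e(\xi\cdot s/5R)$ and $\pm2\operatorname{Im}e(\xi\cdot s/5R)$.

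Let $t\in[r^{-1/2},1]$ be a power of 2. By random sampling and Hoeffding's inequality, some average $\phi'$ of $\lceil Ct^{-2}\log R\rceil$ of these functions has $|\phi'-\phi|\le t/4$ on $B_R$. The set $E=\{|\phi'|\ge3t/4\}$ lies between $\{|\phi|\ge t\}$ and $\{|\phi|\ge t/2\}$, so $\#E\le4t^{-2}\|u\|_1^2$.

There are at most $\exp(Ct^{-2}\log^2R)$ possible sets $E$, whatever $u$ and $g$ are. With high probability, for every $t$, each of them contains at most $2r\#E/N+Ct^{-2}\log^2R$ of the $s_i$. Hence
\[
t^2\,\#\{i:|\phi(s_i)|\ge t\}\le C\big(\log^2R+r\|u\|_1^2/N\big).
\]
Sum over the $O(\log R)$ values of $t$. The terms with $|\phi(s_i)|<2r^{-1/2}$ contribute at most 4.

(ii) With high probability no point is chosen more than $\kappa=C(\log R+r/N)$ times. Fix $I\subset\{1,\dots,r\}$ and condition on the $s_j$ with $j\notin I$. The number of pairs $i\in I$, $j\notin I$ with $s_i-s_j=h$ is then a sum of independent variables in $[0,\kappa]$, of total mean at most $r^2/N$. It is therefore at most $2r^2/N+C\kappa\log R$ for all $h$, with high probability. Using binary digits, we can cover all pairs $i\ne j$ with $O(\log R)$ sets $I$.
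\end{proof}

\subsection{Proof of Proposition \ref{key} in step 1}
Let $Y_I$ be the part of $Y$ with $i\in I$. Averaging over all subsets $I$ gives
\[
\|Yf\|_2^2=\sum_i\|(\tau_{s_i}\otimes M_i)f\|_2^2+4\,\E_I\langle Y_If,Y_{I^c}f\rangle .
\]
We will show that for each fixed $I$, with high probability, every $f$ supported in $B_R$ satisfies
\begin{equation}\label{dec}
|\langle Y_If,Y_{I^c}f\rangle|\le5r\|f\|_2^2+5r^2N^{-1-\eta}\|f\|_1^2 .
\end{equation}
Using the trivial bound $r^2\|f\|_1^2$ when this fails, we get $\E\Ex_{21r}(Y)\le Cr^2R^{-b-\eta}$, as required. Fix the pairs $(s_i,M_i)$ so that Lemma \ref{points} holds. We have
\begin{equation}\label{expand}
\langle Y_If,Y_{I^c}f\rangle=\sum_{i\in I,\ j\notin I}\epsilon_i\bar\epsilon_j\sum_{x+s_i=x'+s_j}\langle M_if(x),M_jf(x')\rangle .
\end{equation}

\emph{The case $\delta>1/2$.} Take $\eta=\min\{(2\delta-1)/6,1/2\}$. For fixed $h=x'-x$, each entry of the matrix $\sum_{s_i-s_j=h}\epsilon_i\bar\epsilon_jM_j^*M_i$ has at most $2Lr^2/N$ terms, each of size at most 1. Apply Hoeffding's inequality first in $j$ and then in $i$. With high probability all these matrices have norm at most
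\[
Cm\log R\,(Lr^2/N)^{1/2}\le N^{2\eta}rN^{-1/2}\le r^2N^{-1-\eta},
\]
which gives (\ref{dec}).

\emph{The case $1/3<\delta\le1/2$.} Put
\[
\eta=\frac{3\delta-1}{50},\qquad D=N^{2\eta},\qquad a=\frac{N^{1+\eta}}r,\qquad n=\lceil\sqrt a\,\rceil .
\]
For large $R$ we have $m\le D$ and $1\le\sqrt a\le rD^{-12}$. Also, the counts in Lemma \ref{points}(ii) are at most $D$, and no point is chosen more than $D$ times. By homogeneity, it suffices to bound (\ref{expand}) by $5r$ when $\|f\|_2\le1$ and $\|f\|_1\le\sqrt a$.

Let $u=|f|$ and $F_\pm=\sum_{i=1}^r\tau_{\pm s_i}u$. Lemma \ref{points}(i), followed by Cauchy--Schwarz in $i$, gives
\begin{equation}\label{gram}
\sum_i\langle\tau_{\pm s_i}u,g\rangle^2\le D\|g\|_2^2,\qquad\|F_\pm\|_2^2\le Dr .
\end{equation}
Each term of (\ref{expand}) determines a parallelogram with vertices $x$, $x'$ and
\[
z=x+s_i=x'+s_j,\qquad y=x-s_j=x'-s_i .
\]
The terms with a given $z$ total at most $F_+(z)^2$ in absolute value. Those with a given $y$ total at most $F_-(y)^2$. Define the heavy sets
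\[
H_\pm=\{F_\pm>t_0\}\subset B_{2R},\qquad t_0=\frac r{D^4\sqrt a}.
\]
By (\ref{gram}), $\#H_\pm\le D^9a/r\le n$. The $TT^*$ matrix of the map $u\mapsto\one_{H_\pm}F_\pm$ is $r$ times the identity, plus a matrix with entries at most $D$. Thus $\|\one_{H_\pm}F_\pm\|_2^2\le r+Dn\le2r$. The terms with $z\in H_+$ or $y\in H_-$ therefore contribute at most $4r$.

The remaining terms add up to $\sum_{i\in I}\epsilon_i\phi_i$, where $\phi_i=\sum_{x,x'}\langle\Psi_i(x,x')f(x),f(x')\rangle$ and
\[
\Psi_i(x,x')=\one_{\{x+s_i\notin H_+\}}\one_{\{x'-s_i\notin H_-\}}\sum_{j\notin I:\ x+s_i=x'+s_j}\bar\epsilon_jM_j^*M_i .
\]
Let $\psi_i(x,x')$ be the same expression with each $\bar\epsilon_jM_j^*M_i$ replaced by 1. Then $\|\Psi_i\|\le\psi_i\le D$, and
\begin{equation}\label{rows}
\sum_{x'}\psi_i(x,x')u(x')\le(\one_{H_+^c}F_+)(x+s_i),\qquad
\sum_x\psi_i(x,x')u(x)\le(\one_{H_-^c}F_-)(x'-s_i).
\end{equation}

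We now sample $f$. Let $\mathcal W$ consist of the $4m$ vectors obtained by multiplying a coordinate vector of $\C^m$ by $\sqrt{2m}$ and by a fourth root of unity. Its convex hull contains the unit ball. Put $U=\|u\|_1$, and choose a random pair $(x,w)\in B_R\times\mathcal W$ such that $x$ has law $u/U$ and the conditional mean of $w$ is $f(x)/u(x)$. Take $2n$ independent copies $(x_p,w_p)$ and $(x'_q,w'_q)$, and set
\[
\tilde\phi_i=\frac{U^2}{n^2}\sum_{p,q=1}^n\langle\Psi_i(x_p,x_q')w_p,w_q'\rangle .
\]
If $\tilde\E$ denotes expectation over the sample, then $\tilde\E\tilde\phi_i=\phi_i$. Bound each summand by $2m\psi_i(x_p,x'_q)$, expand the square, and sort the terms by which indices coincide. By (\ref{rows}) and (\ref{gram}),
\begin{align*}
\frac1{4m^2}\tilde\E\sum_i|\tilde\phi_i|^2
&\le\sum_i\langle\tau_{s_i}u,F_+\rangle^2+\frac Un\sum_\pm\sum_{z\notin H_\pm}F_\pm(z)^3+\frac{U^2}{n^2}D\|F_+\|_2^2\\
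&\le D^2r+\frac{2\sqrt a}n\,t_0Dr+D^2r .
\end{align*}
Consequently
\begin{equation}\label{var}
\tilde\E\sum_i|\tilde\phi_i|^2\le8D^4r+\frac{8r^2}{nD}.
\end{equation}

Condition on the $\epsilon_j$ with $j\notin I$. Up to the factor $U^2$, the vector $(\tilde\phi_i)_{i\in I}$ is determined by the sample and by two subsets of $B_{2R}$ of size at most $n$. It thus belongs to a family of at most $\exp(Cn\log R)$ vectors, which depends neither on $f$ nor on $(\epsilon_i)_{i\in I}$. By Hoeffding's inequality, with high probability every vector $c$ in this family satisfies $|\sum\epsilon_ic_i|^2\le Cn\log R\,\|c\|_2^2$. On that event, for every $f$ under consideration, (\ref{var}) gives
\[
\Big|\sum_{i\in I}\epsilon_i\phi_i\Big|^2\le\tilde\E\Big|\sum_{i\in I}\epsilon_i\tilde\phi_i\Big|^2\le C\log R\,\Big(D^4nr+\frac{r^2}D\Big)\le r^2
\]
for large $R$, since $n\le2rD^{-12}$. This proves (\ref{dec}). \qed

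\section{Random Sums on Nilpotent Groups}\label{nilpotent}

Let $\Gamma$ have step $k\ge2$, and let $Z=\Z^{n_k}$ be its last layer. Then $\Gamma'=\Gamma/Z$ is a standard group of step $k-1$. It has the same $b$, growth degree $d'=d-kn_k$, and boxes $B_R'$. We assume Proposition \ref{key} for $\Gamma'$, with constants $\eta'$ and $K'$. The number $\eta\le1/20$ will be chosen small in terms of $\eta'$, and $R$ is large in terms of $\eta$.

Write $x=(x',z)$ and $s=(s',z_s)$. Then $sx=(s'x',\,z_s+z+c(s',x'))$, where $c$ is an integer polynomial map with monomials of weight at most $k$. For $\theta\in\T^{n_k}$ put $f_\theta(x')=\sum_zf(x',z)e(\theta\cdot z)$. Then $(\tau_sf)_\theta=\pi_\theta(s)f_\theta$, where $\pi_\theta$ is the unitary representation of $\Gamma$ on $\ell^2(\Gamma')$ given by
\[
\pi_\theta(s)\delta_{x'}=\Phi(s,x')\,\delta_{s'x'},\q\Phi(s,x')=e\big(\theta\cdot(z_s+c(s',x'))\big).
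\]
Let $Y_\theta=\sum_i\epsilon_i\pi_\theta(s_i)\otimes M_i$, and define its excess using $B'_R$. Since $\|f_\theta\|_1\le\|f\|_1$, Plancherel's theorem gives
\begin{equation}\label{planch}
\Ex_K(Y)\le\int_{\T^{n_k}}\Ex_K(Y_\theta)\,d\theta\qquad\text{for every }K>0.
\end{equation}

\subsection{Crossings}
A \emph{paired word} is a word in which every letter occurs once with exponent $1$ and once with exponent $-1$. Regard the letters as basis vectors, and let $v_t$ be the letter in position $t$ multiplied by its exponent. Put
\[
\omega(w)=\frac12\sum_{t<t'}v_t\wedge v_{t'}.
\]
The coefficient $\omega_{ij}$ of two letters is $\pm1$ if their occurrences alternate, in which case we say that they \emph{cross}. Otherwise it is $0$. The \emph{genus} of $w$ is half the rank of $\omega(w)$. It depends only on how the positions are paired.

\begin{lem}\label{cross}
\begin{itemize}
\item[(i)] If $w=AxByCx^{-1}Dy^{-1}E$ is a paired word of genus $g$, then $ADCBE$ has genus $g-1$.
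\item[(ii)] At most $4^n(2n)^{4g}$ pairings of $2n$ positions have genus $g$.
\item[(iii)] In a word of genus $g$ there are disjoint sets $I,J$ of $g$ letters such that $(\omega_{ij})_{i\in I,j\in J}$ is nonsingular.
\end{itemize}
\end{lem}
\begin{proof}
Let $\bar B,\bar C,\bar D$ be the sums of the $v_t$ over the subwords $B,C,D$. Expanding both sides shows that
\[
\omega(w)=\omega(ADCBE)+(x-\bar C-\bar D)\wedge(y+\bar B+\bar C).
\]
The two vectors in the last term, together with the letters other than $x,y$, form a basis. This proves (i).

A pairing of positive genus has a crossing. It can be recovered from the shorter pairing in (i) and the four positions of $x^{\pm1},y^{\pm1}$. After $g$ steps we reach a noncrossing pairing, of which there are at most $4^n$. This proves (ii).

For (iii), note that $\omega^{\wedge g}\ne0$. Let $I_0$ be a uniformly random set of letters, and let $\omega_0$ retain the terms of $\omega$ with exactly one letter in $I_0$. Any $g$ disjoint pairs all survive with probability $2^{-g}$, so $\E\,\omega_0^{\wedge g}=2^{-g}\omega^{\wedge g}$. Hence some $\omega_0$ has rank at least $2g$. Its block $(\omega_{ij})_{i\in I_0,j\notin I_0}$ then has rank at least $g$.
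\end{proof}

Call $\mathbf i=(i_1,\dots,i_{2p})\in\{1,\dots,r\}^{2p}$ \emph{balanced} if each value occurs equally often in odd and in even positions. The expectation of $\bar\epsilon_{i_1}\epsilon_{i_2}\cdots\bar\epsilon_{i_{2p-1}}\epsilon_{i_{2p}}$ is 1 for balanced $\mathbf i$, and 0 otherwise. Put
\[
w(\mathbf i)=s_{i_1}^{-1}s_{i_2}\cdots s_{i_{2p-1}}^{-1}s_{i_{2p}}.
\]
For balanced $\mathbf i$, deleting the letters that occur more than twice leaves a paired word. We denote its genus by $g(\mathbf i)$.

\begin{lem}\label{count}
If $(2p)^4\le\frac12\min\{r^{1/2},\sigma^{-1}\}$, then $\sum_{\mathbf i\text{ balanced}}\sigma^{g(\mathbf i)}\le4(4r)^p$.
\end{lem}
\begin{proof}
Suppose that the values occurring more than twice fill $2t$ positions. Each occurs at least four times, so $\mathbf i$ takes at most $p-t/2$ values. There are at most $(2p)^{4t}$ ways to choose these positions and their pattern of equalities. By Lemma \ref{cross}(ii), the sum is at most
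\[
4^pr^p\sum_{t\ge0}\big((2p)^4r^{-1/2}\big)^t\sum_{g\ge0}\big((2p)^4\sigma\big)^g.\qedhere
\]
\end{proof}

\subsection{The minor arcs}
Put $p=\lceil(2d+3)\log_2R\rceil$. Let $U$ be the box of radius $R^{k-1}$ in layer $k-1$. Let $V$ and $V_p$ be the boxes of radii $R$ and $pR$ in layer 1. Brackets between these two layers lie in $Z$. Define
\[
\Delta(\theta)=\frac{\big\|\big(e(\theta\cdot[u,\ell])\big)_{u\in U,\,\ell\in V_p}\big\|}{(\#U\,\#V)^{1/2}},\qquad
\mathfrak M=\{\theta:\Delta(\theta)>R^{-9\eta}\},
\]
where the norm is the operator norm.

\begin{lem}\label{minor}
If $\theta\notin\mathfrak M$, then $\E\Ex_{8r}(Y_\theta)\le r^2R^{-d-1}$.
\end{lem}
\begin{proof}
Let $P$ be the projection onto functions supported in $B_R'$. Applying Jensen's inequality to a top eigenvector of $PY_\theta^*Y_\theta P$ gives $\|Y_\theta P\|^{2p}\le\Tr P(Y_\theta^*Y_\theta)^pP$. Every diagonal entry of $\pi_\theta(w)$ equals $\chi(w)$, where $\chi(w)=e(\theta\cdot w)$ for $w\in Z$ and $\chi(w)=0$ otherwise. Thus
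\begin{equation}\label{moment}
\E\|Y_\theta P\|^{2p}\le\#B_R'\sum_{\mathbf i\text{ balanced}}\Big|\E\big[\chi(w(\mathbf i))\Tr(M_{i_1}^*M_{i_2}\cdots M_{i_{2p}})\big]\Big|.
\end{equation}
We claim that the term $\mathbf i$ is at most $m(m^8\Delta(\theta))^g$, where $g=g(\mathbf i)$. This is clear for $g=0$.

For $g\ge1$, take $I,J$ from Lemma \ref{cross}(iii), and condition on all $(s_i,M_i)$ with $i\notin I\cup J$. Expand the $4g$ matrices with indices in $I\cup J$ into their entries. This produces $m^{8g}$ terms. Each is a constant of size at most $m$ times, for every $i\in I\cup J$, a product of two entries of $M_i$ or their conjugates. Replace that product by its conditional expectation given $s_i$, which is a function of $s_i$ bounded by 1.

For $i\in I$ let $u_i\in U$ be the component of $s_i$ in layer $k-1$. For $j\in J$ let $v_j\in V$ be the component of $s_j$ in layer 1. Condition on all other components. The $u_i$ and $v_j$ remain independent and uniform.

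Now expand $w(\mathbf i)$ by the Baker--Campbell--Hausdorff formula. The linear term vanishes because $\mathbf i$ is balanced. Any bracket of length at least three containing some $u_i$ vanishes, and those of length two lie in the last layer. Therefore
\[
w(\mathbf i)=w_1(v)+w_2(u)+\sum_{i\in I}[u_i,\ell_i],\qquad\ell_i=\sum_{j\in J}\omega_{ij}v_j,
\]
where $w_1(v)\in\Gamma$ is the value at $u=0$, and $w_2(u)\in Z$. In particular, whether $w(\mathbf i)$ lies in $Z$ depends only on $v$. We are left to bound expressions
\[
\E_{u,v}\,F(u)F'(v)\prod_{i\in I}e(\theta\cdot[u_i,\ell_i]),\qquad|F|,|F'|\le1 .
\]
The map $v\mapsto(\ell_i)_{i\in I}$ is an injection of $V^J$ into $V_p^I$. So this is a bilinear form in the $g$-fold tensor power of the matrix defining $\Delta(\theta)$, and its size is at most $\Delta(\theta)^g$. The claim follows.

Since $m^8\Delta(\theta)\le R^{-\eta}$, Lemma \ref{count} bounds (\ref{moment}) by $4m\,\#B_R'\,(4r)^p$. Hence
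\[
\P(\|Y_\theta P\|^2>8r)\le4m\,\#B_R'\,2^{-p}\le R^{-d-1}.
\]
The excess is zero off this event, and at most $r^2$ on it.
\end{proof}

\subsection{The major arcs}
Put $Q=R^{21n_k\eta}$.

\begin{lem}\label{dioph}
For each $\theta\in\mathfrak M$ there is an integer $1\le q\le Q$ with $\operatorname{dist}(q\theta,\Z^{n_k})\le QR^{-k}$. In particular, $\mathfrak M$ has measure at most $CQ^{n_k+1}R^{-kn_k}$.
\end{lem}
\begin{proof}
Take basis vectors $e_1$ in layer $k-1$ and $e_2$ in layer 1, and put $\gamma=\theta\cdot[e_1,e_2]$. Split $U$ into lines parallel to $e_1$, of length $A_1=2R^{k-1}+1$. Split $V_p$ into lines parallel to $e_2$, of length $A_2=2pR+1$. After its rows and columns are multiplied by unimodular numbers, each block of the matrix defining $\Delta(\theta)$ becomes the $A_1\times A_2$ matrix $W=(e(\gamma xy))$. Thus $\Delta(\theta)^2\le p^b\|W\|^2/(A_1A_2)$.

By Dirichlet's theorem there is a reduced fraction $a/q$ with $q\le R^{k-20\eta}$ and $|q\gamma-a|\le R^{20\eta-k}$. Schur's test for $W^*W$ and Vinogradov's estimate \cite[Chapter 13]{IK} give
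\[
\|W\|^2\le\sum_{|h|\le A_2}\min\Big(A_1,\frac1{\operatorname{dist}(\gamma h,\Z)}\Big)\le C\Big(\frac{A_2}q+1\Big)(A_1+q\log2q).
\]
If $q>R^{20\eta}$, it follows that $\Delta(\theta)^2\le Cp^bR^{-20\eta}\log R$, contrary to $\theta\in\mathfrak M$. So $q\le R^{20\eta}$.

The brackets $[e_1,e_2]$ span the last layer. Choose $n_k$ independent ones. The product of their denominators $q$, multiplied by the absolute value of their determinant, has the required property by Cramer's rule. The measure bound follows because multiplication by $q$ preserves Haar measure on the torus.
\end{proof}

\begin{lem}\label{major}
There is a constant $K_1$ such that, if $\eta$ is small enough, every $\theta\in\mathfrak M$ satisfies $\E\Ex_{K_1r}(Y_\theta)\le Cr^2R^{-d'-\eta'}$.
\end{lem}
\begin{proof}
Take $q$ from Lemma \ref{dioph}. Rescale $\Gamma'$ by dividing each coordinate of weight $l$ by $R^l$, and lay down a grid of cubes of side $Q^{-2}$. A \emph{cell} is the set of points of $B'_{C_0R}$ that lie in one cube and in one residue class modulo $q$. The set $\mathcal C$ of nonempty cells has at most $(CQ^3)^{d'}$ elements.

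The group law has integer coefficients, so it respects congruences modulo $q$. By the bound on weights, the rescaled maps $x'\mapsto(s')^{\pm1}x'$ and $x'\mapsto R^{-k}c(s',x')$ are Lipschitz on $B'_{C_0R}$, uniformly in $R$ and $s\in B_R$. Writing $E^\circ=E\cap B_R'$ for a cell $E$, we obtain two facts for each $s\in B_R$.
\begin{itemize}
\item[(a)] Each set $s'E^\circ$ meets at most $C$ cells, and each cell meets at most $C$ sets $s'E^\circ$.
\item[(b)] On each $E^\circ$, the function $\Phi(s,\cdot)$ varies by at most $C\cdot QR^{-k}\cdot R^kQ^{-2}=C/Q$.
\end{itemize}
Choose a point $x_E$ in each nonempty $E^\circ$. Let $N_s$ be the $\mathcal C\times\mathcal C$ matrix whose $(E',E)$ entry is $\Phi(s,x_E)$ if $s'E^\circ$ meets $E'$, and zero otherwise. By (a) and Schur's test, $\|N_s\|\le C_2$ for a constant $C_2$. Hence
\[
Y'=\sum_i\epsilon_i\,\tau_{s_i'}\otimes\big(C_2^{-1}N_{s_i}\otimes M_i\big)
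\]
is a random sum on $\Gamma'$. Its rank is $m\#\mathcal C$, which is at most $R^{\eta'}$ when $\eta$ is small enough.

For $f$ supported in $B'_{C_0R}$, define $\iota f(x')=e_E\otimes f(x')$, where $E$ is the cell of $x'$ and $e_E$ is the corresponding basis vector of $\C^{\mathcal C}$. This map preserves supports, and both the $\ell^1$ and $\ell^2$ norms. For $x'\in E^\circ$ and $w\in\C^m$,
\[
\iota^*(\tau_{s'}\otimes N_s\otimes M)\,\iota(\delta_{x'}w)=\Phi(s,x_E)\,\delta_{s'x'}Mw .
\]
By (b), on functions supported in $B_R'$ we therefore have
\[
Y_\theta=C_2\,\iota^*Y'\iota+\sum_i\epsilon_iW_i,\qquad\|W_i\|\le C/Q .
\]
The $W_i$ are matrices of size $R^{O(1)}$, independent of the $\epsilon_i$. By (\ref{hoeff}), the last sum has norm at most $\sqrt r$, except with probability $R^{-d-1}$. With $K_1=2C_2^2K'+2$, we conclude that
\[
\E\Ex_{K_1r}(Y_\theta)\le2C_2^2\,\E\Ex_{K'r}(Y')+r^2R^{-d-1}.
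\]
The inductive hypothesis finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{key} (conclusion)}
Choose $\eta\le\eta'/2$ so small that Lemma \ref{major} applies and $Q^{n_k+1}\le R^{\eta'/2}$. Let $K\ge\max\{8,K_1\}$. By (\ref{planch}) and Lemmas \ref{minor}, \ref{dioph} and \ref{major},
\[
\E\Ex_{Kr}(Y)\le r^2R^{-d-1}+CQ^{n_k+1}R^{-kn_k}\cdot r^2R^{-d'-\eta'}\le Cr^2R^{-d-\eta}.
\]
Enlarging $K$ completes the induction, and with it the proof of Theorem \ref{main}. \qed

\section{The Role of Abelian Quotients}\label{last}

\subsection{Proof of Theorem \ref{perfect}}
Put $N=\#G_n$, $r=\lceil N^{1-\alpha}\rceil$ and $p=\lceil5\log_2N\rceil$, with $n$ large. Let $Y=\sum_{i\le r}\epsilon_i\tau_{s_i}$ act on $\ell^2(G_n)$, with the $s_i$ independent and uniform on $G_n$.

Let $\pi$ be an irreducible unitary representation of $G_n$, of dimension $d_\pi$. Schur's orthogonality relations give, for any matrices $B,C,D$,
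\[
\E_{x,y}\,\pi(x)B\pi(y)C\pi(x)^{-1}D\pi(y)^{-1}=d_\pi^{-2}DCB .
\]
Applying this and Lemma \ref{cross}(i) repeatedly, we get $|\E\Tr\pi(w(\mathbf i))|\le d_\pi^{1-2g(\mathbf i)}$ for balanced $\mathbf i$. If $d_\pi\ge n^3$, Lemma \ref{count} then gives $\E\|\sum\epsilon_i\pi(s_i)\|^{2p}\le4d_\pi(4r)^p$. So, except with probability $O(N^{-2})$, we have $\|Y\|^2\le8r$ on all isotypic components with $d_\pi\ge n^3$. By (\ref{hoeff}) we may also assume that $\|Y\|^2\le Cnr$ on the whole space.

Let $\Pi$ be the projection onto the remaining components. Each $\pi$ is a tensor product of irreducible representations of $H$. Since $H$ is perfect, the nontrivial ones have dimension at least 2. If $d_\pi<n^3$, at most $3\log_2n$ factors are therefore nontrivial. Hence $\Pi$ has rank at most $(1+n\#H)^{3\log_2n}=N^{o(1)}$. As $\Pi$ commutes with translations, $\|\Pi f\|_2^2\le N^{-1+o(1)}\|f\|_1^2$. Thus
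\[
\|Yf\|_2^2\le8r\|f\|_2^2+rN^{-1+o(1)}\|f\|_1^2 .
\]
Defining the excess with $G_n$ in place of $B_R$, we obtain $\E\Ex_{8r}(Y)\le r^2N^{-1-(1-\alpha)/2}$. The argument of Section \ref{weak} now gives the weak $(1,1)$ maximal inequality. Cosets of $G_n$ replace the boxes, and Doob's inequality replaces the Vitali lemma. The inequality transfers to every action, since $G$ is amenable.

It remains to prove convergence for $f\in L^2(X)$. Let $W_n=\E\#(S\cap G_n)\approx N^{1-\alpha}$. By Chebyshev and Borel--Cantelli, $\#(S\cap G_n)/W_n\to1$ almost surely. Put $\mu_n=W_n^{-1}\one_{S\cap G_n}$. Its expectation is a convex combination of the uniform measures on $G_0,\dots,G_n$, in which the weight of each fixed $G_l$ tends to zero. The averages with respect to $\E\mu_n$ therefore converge a.e., by the reverse martingale theorem.

By symmetrization and (\ref{hoeff}), the norm of $\mu_n-\E\mu_n$ in the regular representation of $G_n$ has expectation $O((n/W_n)^{1/2})$. These norms are thus almost surely summable. They dominate the norms in every unitary representation of $G_n$, so the differences between the two averages tend to zero a.e. \qed

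\subsection{What remains}
The hypothesis $\beta>b/3$ was used only in Section \ref{abelian}. If Proposition \ref{key} holds on $\Z^b$ for a smaller $\beta>0$, then Sections \ref{reduction} and \ref{nilpotent} give the ergodic theorem at that $\beta$ for every group of abelian rank $b$. There is also an implication in the other direction.

\begin{remark}
Suppose that $G$ is nilpotent and that (\ref{max}) holds almost surely for some $\alpha\in(d-b,d)$. Let $G$ act on $\Z^b$ through its abelianization, and put $\gamma=\alpha-(d-b)$. The fiber over $n\ne0$ contains $\gtrsim|n|^{d-b}$ elements of length $O(|n|)$. The points of $S$ among these elements project to a set which contains each large $n$ independently with probability $\gtrsim|n|^{-\gamma}$. Finitely many independent copies of that set cover the random set of exponent $\gamma$, apart from finitely many points. By transference and positivity, (\ref{max}) then holds on $\Z^b$ with exponent $\gamma$. The value $\alpha=d-b/3$ corresponds to $\gamma=2b/3$. So the range of the maximal inequality cannot be widened for any nilpotent group without widening it for $\Z^b$.
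\end{remark}

\begin{question}
Does Proposition \ref{key} hold on $\Z^b$ for every $\beta>0$? An affirmative answer would give the $L^1$ theorem for all $0<\alpha<d$ in every group of polynomial growth.
\end{question}

\begin{thebibliography}{99}
\bibitem{BL} A. Bellow and V. Losert, On sequences of density zero in ergodic theory, \emph{Contemp. Math.} 26 (1984), 49--60.
\bibitem{B1} J. Bourgain, On the maximal ergodic theorem for certain subsets of the integers, \emph{Israel J. Math.} 61 (1988), 39--72.
\bibitem{B2} J. Bourgain, Pointwise ergodic theorems for arithmetic sets, \emph{Publ. Math. IH\'ES} 69 (1989), 5--45.
\bibitem{BvH} T. Brailovskaya and R. van Handel, Universality and sharp matrix concentration inequalities, \emph{Geom. Funct. Anal.} 34 (2024); arXiv:2201.05142.
\bibitem{BM} Z. Buczolich and R. D. Mauldin, Divergent square averages, \emph{Ann. of Math.} 171 (2010), 1479--1530.
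\bibitem{BCK} W. Burstein, L. Catani and B. Krause, Pointwise convergence of random ergodic averages at the $L^1$ endpoint, arXiv:2610.04106.
\bibitem{Ch} M. Christ, A weak type $(1,1)$ inequality for maximal averages over certain sparse sequences, arXiv:1108.5664.
\bibitem{CG} L. Corwin and F. P. Greenleaf, \emph{Representations of Nilpotent Lie Groups and Their Applications, Part I}, Cambridge University Press, 1990.
\bibitem{Gr} M. Gromov, Groups of polynomial growth and expanding maps, \emph{Publ. Math. IH\'ES} 53 (1981), 53--73.
\bibitem{Gu} Y. Guivarc'h, Croissance polynomiale et p\'eriodes des fonctions harmoniques, \emph{Bull. Soc. Math. France} 101 (1973), 333--379.
\bibitem{HZ} J. Harer and D. Zagier, The Euler characteristic of the moduli space of curves, \emph{Invent. Math.} 85 (1986), 457--485.
\bibitem{IMMS} A. D. Ionescu, \'A. Magyar, M. Mirek and T. Z. Szarek, Polynomial averages and pointwise ergodic theorems on nilpotent groups, \emph{Invent. Math.} 231 (2023), 1023--1140.
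\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.
\bibitem{KS} B. Krause and Y.-C. Sun, Quantitative convergence for sparse ergodic averages in $L^1$, arXiv:2504.12510.
\bibitem{La} P. LaVictoire, An $L^1$ ergodic theorem for sparse random subsequences, \emph{Math. Res. Lett.} 16 (2009), 849--859.
\bibitem{LPR} P. LaVictoire, A. Parrish and J. Rosenblatt, Multivariable averaging on sparse sets, \emph{Trans. Amer. Math. Soc.} 366 (2014); arXiv:1206.4381.
\bibitem{RV} M. Rudelson and R. Vershynin, On sparse reconstruction from Fourier and Gaussian measurements, \emph{Comm. Pure Appl. Math.} 61 (2008), 1025--1045.
\bibitem{Tr} J. A. Tropp, User-friendly tail bounds for sums of random matrices, \emph{Found. Comput. Math.} 12 (2012), 389--434.
\bibitem{UZ} R. Urban and J. Zienkiewicz, Weak type $(1,1)$ estimates for a class of discrete rough maximal functions, \emph{Math. Res. Lett.} 14 (2007), 227--237.
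\end{thebibliography}
\end{document}
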